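\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\cC{{\cal C}}
\def\eps{\varepsilon}
\def\pn{\medskip\par\noindent}
\begin{document}
\title{Polynomial parametrizations of torus knots\\ of asymptotically minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For coprime integers $2\le p<q$, let $(2p-1,b,c)$ be the minimal lexicographic
degree of a polynomial parametrization of the torus knot $K_{p,q}$. We prove that
$\frac{2p-1}{2p-2}(q-1)-\frac34\le b\le (1+\frac{2}{\sqrt p})\,q+46p$.
Thus $b\sim q$ when $p$ and $q/p$ tend to infinity. For $p=3$ and $p=4$ the
lower bound is attained up to a constant: $b=5q/4+O(1)$ and $b=7q/6+O(1)$.
The constructions combine Hermite interpolation with suitable conjugates of the
torus braid. The lower bound comes from the argument principle.
\end{abstract}
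{\bf keywords:} Polynomial knots, torus knots, lexicographic degree, braids,
Seifert genus

\section{Introduction}
Fix coprime integers $2\le p<q$. Like any knot (see \cite{Sh}), the torus knot
$K_{p,q}$ is the closure in ${\bf S}^3$ of the image of a polynomial embedding
$\cC(t)=(x(t),y(t),z(t))$. The least possible triple $(\deg x,\deg y,\deg z)$ in
the lexicographic order is its \emph{lexicographic degree}. It is the same for a
knot and for its mirror image. Its first entry is $2p-1$, and our problem is to
find the second entry $b(p,q)$. The crossing number of $K_{p,q}$ is $q(p-1)$
\cite{Mu}, so a count of nodes gives $b(p,q)\ge q+1$.
\pn
Koseleff and Pecker \cite{KP2} parametrized $K_{2,q}$ with degrees $3$,
$(3q-1)/2$ and $(3q+1)/2$, up to the order of $y$ and $z$. Brugall\'e, Koseleff
and Pecker \cite{BKP1} proved that these degrees are minimal. For general $p$,
Mishra \cite{Mi} obtained the degree $(2p-1,2q-1,2q)$. We extend the theorem of
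\cite{KP2} to all torus knots, with asymptotically minimal $\deg y$.

\begin{theorem}\label{main}
For all coprime integers $2\le p<q$, we have
\begin{equation}\label{bounds}
\frac{2p-1}{2p-2}\,(q-1)-\frac34\ \le\ b(p,q)\ \le\
\Bigl(1+\frac2{\sqrt p}\Bigr)\,q+46\,p .
\end{equation}
In particular $b(p,q)/q\to1$ when $p\to\infty$ and $q/p\to\infty$. Furthermore
\begin{equation}\label{small}
b(3,q)=\frac54\,q+O(1),\qquad b(4,q)=\frac76\,q+O(1).
\end{equation}
\end{theorem}
It is asserted in \cite{MM} that $b(p,q)$ is the first integer greater than $q$
and prime to $2p-1$. This was known to fail for $p=2$ \cite{KP1}. By
(\ref{bounds}), it fails for every $p$ as soon as $q>4p^2$.
\pn
In section {\bf\ref{braids}} we present the knots with $x=T_{2p-1}$ as closed
braids. In section {\bf\ref{curves}} we realize these braids by polynomial
curves. As in \cite{KP2}, we deform a curve whose branches have contacts of high
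order. The upper bound in (\ref{bounds}) is proved in section {\bf\ref{torus}},
and the sharp constructions for $p=3,4$ are given in section {\bf\ref{p34}}.
Section {\bf\ref{genus}} is independent of these constructions. It bounds the
genus of a polynomial knot and yields the lower bound.

\section{Some properties of braids}\label{braids}
Put $a=2p-1$ and define $T_a$ by $T_a(2\cos\theta)=2\cos a\theta$. Over $-2<x<2$,
the curve $(T_a(t),0,t)$ has $a$ strands $t_1(x)<\cdots<t_a(x)$. Our knots are
obtained by inserting a pure braid in these strands over $[-1,1]$. Complete the
$(y,z)$-plane by a point $\infty$, numbered $2p$. The knot is then a plat on $2p$
strands. Modulo $2p$, its caps join $2i-1$ to $2i$ on the side $x>0$, and $2i$ to
$2i+1$ on the side $x<0$.

We move the points parallel to the $y$-axis. The even points go to the line
$\Gamma=\{y=1\}$. The odd points go to a large circle $\Gamma'\subset\{y<1\}$, on
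the side of $\Gamma'$ that faces $\Gamma$. Let $O\subset\{y<1\}$ be a disc
containing $\Gamma'$ in its interior, and let $E$ be the complementary disc of the
sphere. The caps project to a closed zigzag between the two circles. So we may
regard the sphere as round, with equator $\partial O$, with $\Gamma\cup\{\infty\}$
and $\Gamma'$ as symmetric parallels, and with the point $j$ at longitude
$j\pi/p$. From now on the point $2i$ of $E$ and the point $2i-1$ of $O$ both have
the \emph{label} $i\in\ZZ/p\ZZ$. The label of $\infty$ is $0=p$.

Let ${\cal B}_p$ be the braid group of $E$, with products read from left to
right. Let $\delta$ be the rotation of $E$ through $2\pi/p$ that sends $i$ to
$i-1$. We orient the sphere so that this rotation is positive. Then
$\delta=\sigma_1\cdots\sigma_{p-1}$, where $\sigma_i$ is the half twist on the
arc of $\Gamma$ from $i$ to $i+1$. The full twist $\tau=\delta^p$ is central, and
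the closure of $\delta^q$ is $K_{p,q}$ or its mirror image.

\begin{definition}
For a cyclic interval $I\subsetneq\ZZ/p\ZZ$, let $\tau_I$ be the positive Dehn
twist about the boundary of a thin neighbourhood of the arc of parallel spanned
by $I$. We write $I^c$ for the complementary interval, and
$h^+=\delta h\delta^{-1}$ for $h\in{\cal B}_p$.
\end{definition}
We have $\tau_I^+=\tau_{I+1}$. Twists about nested or disjoint intervals commute.
We also use the notations $\tau$ and $\tau_I$ in the disc $O$.

An \emph{outer braid} is a closed motion in the plane of the points
$1,\ldots,p-1$ of $E$ and of the disc $O$, during which $O$ may shrink but does
not rotate. It induces a pure braid of ${\cal B}_p$. The pure braid group modulo
$\tau$ is the pure mapping class group ${\cal M}$ of the sphere with marked points
$O,0,1,\ldots,p-1$ (see \cite{FM}). Outer braids map onto ${\cal M}$, and a full
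turn of the whole configuration induces $\tau^{-1}$. Hence every pure braid is
induced by an outer braid.

\begin{lemma}\label{closed}
Insert an outer braid $\beta$ and, inside $O$, a product $\alpha$ of full twists
and of twists about nested intervals. The resulting knot is the closure of
$\beta\alpha\delta$.
\end{lemma}
\begin{proof}
A plat depends only on the mapping class of the sphere induced by its braid. We
may therefore keep the equator fixed and let $\beta$ take place in $E$. Near
$x=1$, turn $O$ through $\pi/p$ so that points with equal labels face each other.
The caps on this side become parallel arcs making half a turn around the equator.
Do the same near $x=-1$, in the opposite direction. The knot is now a closed braid
whose axis is the equator.

We read $\beta$ in $E$ as $x$ increases, and then $\alpha$ in $O$ as $x$
decreases. On the way back, both the direction of $x$ and the orientation of the
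disc are reversed, so each twist keeps its sense. There remains a rotation through
$2\pi/p$. It sends $i$ to $i-1$, because the point $2i-1$ is joined to the point
$2i-2$.
\qed\end{proof}

\begin{lemma}\label{moves}
Let $B$ and $M$ be disjoint adjacent intervals of $[1,p-1]$. Let $\Omega(B)$ be
the outer braid in which $O$ goes once around $B$ in the negative sense. Let
$P(B,M)$ be the one in which $B$ goes once around $M$ in the positive sense,
without rotating. Then
\begin{align*}
R(M)&:=\tau_M\,\Omega(M)=\tau\,\tau_M^2\,\tau_{M^c}^{-1},\\
F(B,M)&:=\Omega(B)\,P(B,M)=\tau\,\tau_{B^c}^{-1}\,\tau_{B\cup M}\,\tau_M^{-1}.
\end{align*}
\end{lemma}
\begin{proof}
To move two discs around each other, we turn a disc containing both and then undo
the rotation of each. The boundary of the disc containing $B$ and $O$ is also the
curve that surrounds $B^c$. Thus $\Omega(B)=\tau_{B^c}^{-1}\tau_B\tau$ and
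$P(B,M)=\tau_{B\cup M}\tau_B^{-1}\tau_M^{-1}$. The twist $\tau_B$ commutes with
all these factors.
\qed\end{proof}

The next lemma takes care of the residue of $q$ modulo $p$. A \emph{permutation
braid} is a positive braid in which any two strands cross at most once. It can be
drawn with each strand at a constant height, and so can its inverse.

\begin{lemma}\label{J}
Let $0<r<p$ be prime to $p\ge3$. There is a pure braid
$J\in{\cal B}_{p-1}=\langle\sigma_1,\ldots,\sigma_{p-2}\rangle$ such that
$J\delta$ is conjugate to $\delta^r$. It is a product of seven permutation braids
of ${\cal B}_{p-1}$ or inverses of such.
\end{lemma}
\begin{proof}
We have $\delta^r=\Delta_r^2\pi$, where $\Delta_r$ is the half twist on the first
$r$ strands and $\pi$ is the permutation braid that moves them past the others.
Write $\pi=\pi'\sigma_{p-1}\pi''$ with permutation braids
$\pi',\pi''\in{\cal B}_{p-1}$. Then $\delta^r$ is conjugate to $h\sigma_{p-1}$,
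where $h=\pi''\Delta_r^2\pi'$. Since $\delta^r$ induces a $p$-cycle, $h$ induces a
$(p-1)$-cycle. So there is a permutation braid $\mu\in{\cal B}_{p-2}$ such that
$J=\mu h\mu^{-1}(\sigma_1\cdots\sigma_{p-2})^{-1}$ is pure. As $\mu$ commutes with
$\sigma_{p-1}$, we get $J\delta=\mu\,h\sigma_{p-1}\,\mu^{-1}$.
\qed\end{proof}

\section{Construction of curves with a prescribed braid}\label{curves}
We draw braids in the $(x,z)$-plane and call $y$ the \emph{height}. The diagram of
an outer braid has strands $O,1,\ldots,p-1$. It may have as many crossings as we
wish, since only the heights matter for $\deg y$.

\begin{definition}
An outer braid has \emph{height degree at most $d$} if there are a diagram of it
cut into consecutive \emph{packets} of crossings, attached to times
$\xi_1<\cdots<\xi_N$ $(N\ge2)$, and polynomials $Y_O=0,Y_1,\ldots,Y_{p-1}$ of
degree at most $d$, with the following properties. At each crossing of the $k$-th
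packet, the upper strand has the strictly larger value of $Y(\xi_k)$. The
polynomials $Y_1,\ldots,Y_{p-1}$ are positive at $\xi_1$ and at $\xi_N$.
\end{definition}

\begin{remark}\label{twist}
Suppose that at three consecutive times the heights of a set $S$ of strands are in
a certain order, in the reverse order, and in the first order again. We can then
give $S$ a full twist. In the first packet, we put the strands of $S$ side by side
and sort them by height. In the second, we reverse them. In the third, we reverse
them again and undo the first packet. We choose the sense of the twist by sorting
upwards or downwards.
\end{remark}

\begin{proposition}\label{real}
Let $\beta$ have height degree at most $2m$, and let $0\le k\le m$. Let
$S_1\subset\cdots\subset S_\Lambda$ be cyclic intervals and let
$k_1,\ldots,k_\Lambda\ge0$. The closure of
$\beta\,\tau^k\prod_L\tau_{S_L}^{k_L}\,\delta$ has a polynomial parametrization
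with $x=T_a$ and
$$\deg y<a\,(2m+1)+2\sum_L k_L\,|S_L| .$$
\end{proposition}
\begin{proof}
--- Replace the strand $O$ by the $p$ odd strands, running in parallel. In the
first and last packets they pass under the even strands, so as to start and end in
the order $t_1<\cdots<t_a$. Between $\xi_1$ and $\xi_2$, insert three new times
for each factor of $\alpha=\tau^k\prod\tau_{S_L}^{k_L}$.

To each strand $j$ we attach an integer $\mu_j$ and a polynomial $Q_j$ of degree
at most $\mu_j$. For $j=2i$, let $\mu_j=2m$ and $Q_j=Y_i$. For $j=2i-1$, let
$$\mu_j=2m+2\sum_{L\,:\,i\in S_L}k_L .$$
We take $Q_j$ negative at the middle time of each factor of $\alpha$ that involves
$i$, and positive at the other new times. This needs two roots for each such
factor, hence at most $\mu_j$ roots.

List the odd strands so that every $S_L$ is an initial segment. Then $\mu_j$ does
not increase along the list. Multiply the odd $Q_j$ by positive constants so that
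$|Q_j|$ increases strictly along the list at every new time. Take these constants
so small that, at the old times, $|Q_j|$ is less than all the nonzero values
$|Y_i|$.
\pn
--- The function $x=T_a(t)$ is a local coordinate at each point $t_j(0)$. By
Hermite interpolation, there is a unique polynomial $y_\eps$ of degree less than
$\sum_j(\mu_j+1)$ such that
$$y_\eps(t_j(x))=\eps^{\mu_j}Q_j(x/\eps)+O(x^{\mu_j+1}),\qquad j=1,\ldots,a .$$
Since $\deg Q_j\le\mu_j$, the prescribed jets remain bounded as $\eps\to0^+$.
Hence so do the coefficients of $y_\eps$, and for fixed $\xi$ we get
$$y_\eps(t_j(\eps\xi))=\eps^{\mu_j}\bigl(Q_j(\xi)+O(\eps)\bigr).$$
Fix a small $\eps>0$ and put $y=y_\eps$. Its degree is as announced. At the old
times, the heights $y(t_j(\eps\xi))$ give the crossings of $\beta$.

At the new times, Remark \ref{twist} applies to the set $S$ of strands involved in
each factor of $\alpha$. At the first and third times, these strands are lower
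than the other odd strands. The circle $\Gamma'$ also closes up on the low side of
the odd points. Therefore the twist we obtain is $\tau_S$, even when $S$ contains
the arc from $p$ to $1$.
\pn
--- Choose a smooth function $z_0(t)$, equal to $t$ when $|T_a(t)|\ge1$, such that
$(T_a,z_0)$ draws this diagram. We place the packet of time $\xi$ in a very small
neighbourhood of $x=\eps\xi$. By Lemma \ref{closed}, $(T_a,y,z_0)$ is an embedding
of the required knot. Let $z$ be a polynomial that is $C^1$-close to $z_0$ on
$[-2,2]$. Every plane $x=x_0$ with $|x_0|>2$ meets the curve only once, so
$(T_a,y,z)$ is an embedding of the same knot.
\qed\end{proof}

\section{Construction of the knots $K_{p,q}$}\label{torus}
Write $q=jp+r$ with $0<r<p$. We look for a braid as in Proposition \ref{real}
that is conjugate to $\tau^j\delta^r$. Up to $m$ full twists take place in $O$. We
shall obtain nearly $3m$ more from the outer braid.

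\begin{proposition}\label{upper}
The knot $K_{p,q}$ has a polynomial parametrization with $\deg x=2p-1$ and
$\deg y\le(1+2/\sqrt p)\,q+46p$.
\end{proposition}
\begin{proof}
For $p=2$ this follows from \cite{KP2}, so let $p\ge3$. Define integers $\Lambda$
and $n$ by
$$\Lambda<\sqrt p\le\Lambda+1,\qquad n=\lfloor j/\theta\rfloor,
\quad\hbox{where }\theta=8+3/\Lambda .$$
Note that $2\Lambda\le p-1$. Write $n=n_1+\cdots+n_\Lambda$ with
$\lceil n/\Lambda\rceil\ge n_1\ge\cdots\ge n_\Lambda\ge0$. For $1\le L\le\Lambda$,
put
$$A_L=[1,L],\quad B_L=[p-L,p-1],\quad M_L=[L,p-L-1],\quad M'_L=M_L+1 .$$
Let $\prod^{\uparrow}$ and $\prod^{\downarrow}$ denote products over increasing
and decreasing $L$. With $J$ given by Lemma \ref{J}, we consider
\begin{align*}
\beta=\ &{\prod}^{\downarrow}R(M_L)^{n_L}\cdot
{\prod}^{\uparrow}F(B_L,M_L)^{2n_L}\cdot J\\
&\cdot{\prod}^{\downarrow}F(A_L,M'_L)^{2n_L}\cdot
{\prod}^{\uparrow}R(M'_L)^{n_L}.
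\end{align*}

\noindent
--- \emph{The knot.} Put
$$g_L=\tau_{[0,p-L-1]}^{-1}\,\tau_{[L,p-1]},\qquad
g={\prod}^{\uparrow}g_L^{2n_L},\qquad U=\prod_L\tau_{M_L^c}^{n_L}.$$
Lemma \ref{moves} gives
$$F(B_L,M_L)=\tau\,g_L\,\tau_{M_L}^{-1},\qquad
F(A_L,M'_L)=\tau\,(g_L^+)^{-1}\,\tau_{M'_L}^{-1}.$$
For $L'\le L$ we have $M_L\subset M_{L'}$, so $\tau_{M_L}$ commutes with $g_{L'}$,
$\tau_{M_{L'}}$ and $\tau_{M_{L'}^c}$. Hence the powers of $\tau_{M_L}$ cancel in
the first two products, which together equal $\tau^{3n}U^{-1}g$. In the same way
the last two equal $\tau^{3n}(g^+)^{-1}(U^+)^{-1}$. Taking $k=j-6n$, we find
$$\beta\;\tau^k(U^+)^2\;\delta=\tau^{j}\,(U^{-1}g)\,J\delta\,(U^{-1}g)^{-1}.$$
This braid is conjugate to $\delta^q$. The intervals occurring in $U^+$ are
nested, and the $L$-th one has $2L$ elements.
\pn
--- \emph{The heights.} At each time, we prescribe for each strand
$1,\ldots,p-1$ either a sign or a positive value. A sign means a very large height
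of that sign. The absolute values of these large heights are to decrease along the
list
\begin{equation}\label{list}
p-1,\ 1,\ p-2,\ 2,\ p-3,\ 3,\ \ldots
\end{equation}
Unless stated otherwise the prescription is $+$. We begin and end with a time at
which all signs are $+$. Whenever all heights are positive, $O$ may slide under
the other strands to the place where it is needed next.

For $R(M)$ we use three times, at which the strands of $M$ have the signs $+,-,+$.
The strand $O$ passes over $M$ at the second time and returns under $M$ at the
third. We choose the side from which it starts so as to get $\Omega(M)$. Meanwhile
Remark \ref{twist} gives $\tau_M$.

For $F(B,M)$ we use four times, at which the prescriptions for the strands of $B$
are $-,1,+,1$. The strand $O$ passes over $B$ at the first time and returns under
$B$ at the second, which gives $\Omega(B)$. Then $B$ passes over $M$ at the third
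time, and under $M$ at the second or at the fourth time. One of these two choices
gives $P(B,M)$. This requires $B$ to be higher than $M$ at the third time. For
$(B_L,M_L)$, it follows from (\ref{list}). For $(A_L,M'_L)$, it follows from
(\ref{list}) except for the strand $p-L$ of $M'_L$. We give this
\emph{exceptional} strand the value $1$ at the third time.

For $J$ we use seven times, with suitable positive values for all the strands.
\pn
--- \emph{The height degree.} Let $G_i$ be a polynomial that vanishes where the
strand $i$ has a prescribed value, and has the prescribed signs at the other
times. It needs one root for each value, and one more between two consecutive
signs when the parity is wrong. This makes two roots for each $R(M)$ with
$i\in M$, and two for each $F(B,M)$ in which $i$ belongs to $B$ or is exceptional.
The factors $F(B,M)$ with $i\in B$ are consecutive and adjacent to $J$. So at most
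nine other roots are needed: seven for $J$, one for the parity across $J$, and one
at the other end of this run of factors.

The number of factors that cost two roots is
\begin{align*}
\textstyle\sum_{L\le l}n_L+2\sum_{L\ge l}n_L+\sum_{L<l}n_L&=2n+n_l
&&\hbox{if } i=l\le\Lambda,\\
\textstyle\sum_{L<l}n_L+2\sum_{L\ge l}n_L+2n_l+\sum_{L\le l}n_L&=2n+3n_l
&&\hbox{if } i=p-l,\ l\le\Lambda,
\end{align*}
and it is $2n$ for the other strands.

Let $H_i$ be the Lagrange polynomial of the prescribed values, so that
$\deg H_i<\deg G_i$. Put $Y_i=H_i+c_iG_i$, where the constants $c_i$ are large and
decrease fast enough along (\ref{list}). The $Y_i$ satisfy all the prescriptions.
Hence the height degree of $\beta$ is at most
$$2\bigl(2n+3\lceil n/\Lambda\rceil\bigr)+9\le2(\theta-6)n+15 .$$

\noindent
--- \emph{The degree of $y$.} We have $0\le k<(\theta-6)n+11$. Proposition
\ref{real} therefore applies with $m=\lfloor(\theta-6)n\rfloor+11$. Since
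$\sum Ln_L\le n(\Lambda+1)/2$ and $p\theta n\le q$, we obtain
\begin{align*}
\deg y&\le4p(\theta-6)n+46p+4n(\Lambda+1)\\
&\le q+\frac q\theta\Bigl(\frac9\Lambda+\frac{4(\Lambda+1)}p\Bigr)+46p .
\end{align*}
For $\Lambda\le s\le\Lambda+1$, the convex function $9s/\Lambda+4(\Lambda+1)/s$ is
at most $13+9/\Lambda\le2\theta$. We conclude by taking $s=\sqrt p$.
\qed\end{proof}

\section{The cases $p=3$ and $p=4$}\label{p34}
In these two cases we can make use of every root of every difference
$Y_i-Y_{i'}$. The polynomials come from the classical construction that shows
Descartes' rule to be sharp. Raising their degree by one adds a crossing between
any two strands, like the T-augmentation of \cite{BKP2}.

\begin{proposition}\label{sharp}
For $p=3$ and $p=4$, the knot $K_{p,q}$ has a polynomial parametrization with
$\deg x=2p-1$ and $\deg y\le\frac{2p-1}{2p-2}\,q+O(1)$.
\end{proposition}
\begin{proof}
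We describe a vector of heights, normalized by $Y_O=0$, by listing the strands
from the lowest to the highest. Define a sequence of vectors $v_k$ of period
$\lambda$ as follows:
\begin{align*}
p=3,\ \lambda=6:&\quad v_k=(1,O,2)\hbox{ if }3\mid k,
&&v_k=(O,2,1)\hbox{ otherwise};\\
p=4,\ \lambda=2:&\quad v_k=(3,O,1,2)\hbox{ if }2\mid k,
&&v_k=(1,3,2,O)\hbox{ otherwise}.
\end{align*}
For small $\eta>0$, the vector polynomial
$Y(\xi)=\sum_{k=0}^{\lambda n}\eta^{k^2}\xi^kv_k$ satisfies
$$Y(\pm\eta^{-2k})=\eta^{-k^2}\bigl((\pm1)^kv_k+O(\eta)\bigr).$$
At the negative times $-\eta^{-2k}$ we thus see the orders $(-1)^kv_k$, for
$k=\lambda n,\ldots,0$. At the positive times $\eta^{-2k}$ we see the orders
$v_k$, for $k=0,\ldots,\lambda n$.

Between two consecutive times the order of the strands in $z$ is constant, and we
may choose it freely. Two strands that exchange their heights make half a turn,
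whose sense depends on this choice. We want it to be negative if one of the
strands is $O$, and positive otherwise. This is possible whenever the exchanged
pairs form a forest. The only other case is a complete reversal of $(O,2,1)$ or of
$(1,2,O)$, and there we put $O$ first or last in $z$.

The negative and the positive times now give the $n$-th powers of two closed
motions. Joining these to the base configuration by fixed paths, we get outer
braids $W_1$ and $W_2$. We claim that $W_2$ is conjugate to $(W_1^+)^{-1}$ in
${\cal M}$. Let $s_i$ be the half twist of the $i$-th and $(i+1)$-th lowest
strands. Let $\tau_{ij}$ be the full twist about an arc from $i$ to $j$. Two
embedded paths through the same marked points in the same order differ by an
element of ${\cal M}$.
\pn
--- Let $p=3$. For a path through $i,j,k$, let $\langle ijk\rangle$ be the
conjugacy class of $(\tau_{ij}^{-1}\tau_{jk})^2$. Put $\Delta=s_1s_2s_1$. The
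motion $W_1$ runs cyclically through the orders
$$(O,2,1),\ (2,O,1),\ (O,2,1),\ (1,2,O),\ (1,O,2),\ (1,2,O).$$
Its word is
$$s_1^{-2}\cdot s_2^2\Delta^{-1}\cdot s_2^{-2}\cdot s_1^2\Delta^{-1}
=(s_1^{-2}s_2^2)^2\Delta^{-2},$$
so $W_1\in\langle O21\rangle$. The word of $W_2$, read from $(1,O,2)$, is
$(s_1^{-1}s_2^2s_1^{-1})^2$, so $W_2\in\langle O12\rangle$. Now
$(W_1^+)^{-1}\in\langle O02\rangle^{-1}=\langle20O\rangle$. Opposite sides of a
quadrilateral $2,0,O,1$ define the same twist on the sphere. Hence
$\langle20O\rangle=\langle O12\rangle$, as claimed.
\pn
--- Let $p=4$. For a path through $i,j,k,l$, let $\langle ijkl\rangle$ be the
conjugacy class of $\tau_{ij}^{-1}\tau_{jk}\tau_{kl}$. It does not depend on the
order of the factors, since the first and the last commute. Let $h$ be the fifth
marked point. The lantern relation (see \cite{FM}) gives
$\tau_{jk}\tau_{kl}=\tau_{hi}\tau_{jl}^{-1}$. Here the arc $jl$ runs alongside the
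path $j,k,l$, and $h,i,j,l$ is again an embedded path. Thus
$$\langle ijkl\rangle=\langle hijl\rangle^{-1}=\langle khil\rangle .$$
Read from $(3,O,1,2)$, the words of $W_1$ and $W_2$ are
$s_1^{-1}s_3s_2^2s_3s_1^{-1}$ and $s_2^{-1}s_1^2s_3^{-2}s_2^{-1}$. Therefore
$W_1\in\langle O321\rangle$ and
$W_2^{-1}\in\langle31O2\rangle=\langle O032\rangle$. This last class contains
$W_1^+$, as claimed.
\pn
--- In both cases we get $W_2=\tau^\kappa\gamma(W_1^+)^{-1}\gamma^{-1}$ for some
pure braid $\gamma$ and some integer $\kappa$. Let us compute $\kappa$. Between
the indices $k$ and $k+1$, each pair of strands exchanges its heights either at
the negative times or at the positive times, but not both. So in the plane motion
$W_1W_2$, the pairs $(i,i')$ have linking number $\lambda/2$ and the pairs $(i,O)$
have linking number $-\lambda/2$. By Lemma \ref{moves}, a negative turn of $O$
around $i$ adds $p-1$ to the sum of the linking numbers in ${\cal B}_p$. Hence
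$$\kappa\binom p2=\frac\lambda2\left(\binom{p-1}2+(p-1)^2\right).$$
We find $\kappa=5$ for $p=3$ and $\kappa=2$ for $p=4$.

Let $q=jp+r$ with $0<r<p$, and put $\beta=W_1^n\,J\gamma^{-1}\,W_2^n\,\gamma$.
Then
$$\beta\delta=\tau^{\kappa n}\,W_1^n\,J\delta\,W_1^{-n}.$$
Apart from its two periodic parts, $\beta$ needs a bounded number of further times
$\xi'$ with prescribed heights. We multiply $Y$ by $\prod(\xi-\xi')^2$ and add a
small positive multiple of a Lagrange polynomial of these heights. This shows that
$\beta$ has height degree at most $\lambda n+O(1)$.

Take $n=\lfloor j/(\kappa+\lambda/2)\rfloor$ and
$k=j-\kappa n=\lambda n/2+O(1)$. Then $\beta\tau^k\delta$ is conjugate to
$\delta^q$, and Proposition \ref{real} gives $\deg y\le a\lambda n+O(1)$. For
$p=3$ this is $30n+O(1)$, with $24n\le q$. For $p=4$ it is $14n+O(1)$, with
$12n\le q$.
\qed\end{proof}

\section{The genus of a polynomial knot}\label{genus}
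We now consider arbitrary parametrizations and their $(x,y)$-diagrams. Two
crossings with parameters $s<t$ and $s'<t'$ are \emph{interlaced} if exactly one
of $s',t'$ lies between $s$ and $t$.

\begin{lemma}\label{seifert}
Suppose that a knot of genus $g$ has a diagram with $N$ crossings, $\nu$ of which
are pairwise not interlaced. Then $2g\le N-\nu$.
\end{lemma}
\begin{proof}
Smoothing the $\nu$ crossings according to the orientation gives $\nu+1$ closed
curves. Smoothing a self-crossing of a curve splits it. If two curves cross, they
do so at least twice, and smoothing two of these crossings leaves two curves. So
there are $s\ge\nu+1$ Seifert circles, and Seifert's algorithm gives
$2g\le N-s+1$.
\qed\end{proof}

We find many such crossings by counting nodes over a half-plane. This is a form of
the method of linking numbers of Orevkov \cite{Or}, which is used in \cite{BKP1}
for $\deg x=3$.

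\begin{proposition}\label{gen}
Let $(x,y,z)$ be a polynomial knot of genus $g$ with $\deg x=a=2p-1\ge3$ and
$\deg y=b\ge a$. Suppose that $x$ has $p-1$ local maxima and $p-1$ local minima,
and that all the maxima are higher than all the minima. Then
$$2g\le\frac{(a-1)^2}{2a}\,b+\frac12 .$$
\end{proposition}
\begin{proof}
--- We may suppose that $x$ is monic. Its critical points cut $\RR$ into $a$
strands. For $1\le i<a$, the $i$-th \emph{cap} is the union of the strands $i$ and
$i+1$. All critical values are real, so the inverse $t_i(x)$ of $x$ on the $i$-th
strand extends holomorphically to the upper half-plane, and continuously to its
closure. Beyond the critical value of the $i$-th cap (to its right for odd $i$, to
its left for even $i$), $t_i$ and $t_{i+1}$ are nonreal and conjugate.

Put $y_i=y(t_i)$. By symmetry,
$$D(x)=\prod_{i<j}\frac{y_i-y_j}{t_i-t_j}$$
is a real polynomial. A small perturbation of $x$ and $y$ that keeps their degrees
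does not change the knot. We may thus suppose that the critical values of $x$ are
distinct, that they are not roots of $D$, and that $D$ has simple roots. For the
last point, note that $b\ge a\ge3$. At a given noncritical $x$, the vanishing of
two factors, or the double vanishing of one factor, therefore imposes two
independent linear conditions on $y$.

At a real root of $D$, exactly one factor vanishes. So $t_i$ and $t_j$ are either
real, and we have a crossing, or conjugate, and we have a \emph{solitary node} of
one of the caps. Let $N$ be the number of crossings.
\pn
--- Consider
$$G=f_1\cdots f_{p-1},\qquad f_i=y_i-y_{a-i},$$
and let $e$ be the leading exponent of its Puiseux expansion at infinity. Each
$t_i-t_j$ has exponent $1/a$, and each of the $a(p-1)$ factors of $D$ has exponent
at most $(b-1)/a$. We deduce
\begin{equation}\label{degD}
\deg D\le(p-1)(b-1)+e-(p-1)\,b/a .
\end{equation}
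Let $Z$ be the number of zeros of $G$ in the open upper half-plane. Let $N_0$ be
the number of crossings between strands $i$ and $a-i$, for $1\le i\le p-1$. Let
$S$ be the number of solitary nodes of the cap $p-1$. These account for $N_0+S$
simple real zeros of $G$. The only other real zero is the critical value of the
cap $p-1$, and it has order $1/2$. The argument principle gives
\begin{equation}\label{argument}
e\le2Z+N_0+S+\tfrac12+|V|/\pi,
\end{equation}
where $V$ is the variation of $\arg G$ along the real axis, the jumps at the zeros
being omitted.
\pn
--- Let us estimate $V$. Each $f_i$ is real on an interval, and contributes only
on the two complementary half-lines. Let $1\le i\le p-2$. The caps $i$ and $a-1-i$
turn on the same side, and on that side we group $f_i$ with $f_{i+1}$. Beyond both
critical values we have $f_if_{i+1}=|f_i|^2$, which contributes nothing.

On the interval $I_i$ between the two critical values, one cap has conjugate
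ordinates $w,\bar w$ and the other has real ordinates $u,v$. There
$$f_if_{i+1}=(w-u)(\bar w-v),\qquad
\mathop{\rm Im}(f_if_{i+1})=(u-v)\mathop{\rm Im}w .$$
Inside $I_i$, this imaginary part vanishes only at the solitary nodes of the first
cap and at the self-crossings of the second. If their numbers in $I_i$ are $S_i$
and $N_i$, the contribution to $V$ is at most $\pi(S_i+N_i+1)$ in absolute value.

Two half-lines remain. Beyond the critical value of the cap $p-1$, the function
$f_{p-1}$ is purely imaginary and contributes nothing. Beyond that of the cap
$a-1$, the function $y_1$ is real, so $f_1$ is real only at the $S_0$ solitary
nodes of this cap. It contributes at most $\pi(S_0+1)$ in absolute value.

The numbers $S,S_0,\ldots,S_{p-2}$ concern distinct caps, and $D$ has at least
$2Z$ nonreal roots. Hence $2Z+S+\sum S_i\le\deg D-N$. With
$\nu=N_0+\cdots+N_{p-2}$, inequality (\ref{argument}) becomes
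$$e\le\deg D-N+\nu+p-\tfrac12 .$$
Together with (\ref{degD}), this gives
$$N-\nu\le(p-1)\Bigl(1-\frac1a\Bigr)b+\frac12=\frac{(a-1)^2}{2a}\,b+\frac12 .$$

\noindent
--- It remains to see that these $\nu$ crossings are not interlaced. The strands
$i$ and $a-i$ run in opposite directions. So the parameter intervals $[s,t]$ of
the first $N_0$ crossings are all nested. For $i\ge1$, the intervals of the $N_i$
self-crossings are nested too. They lie on the part of their cap that is beyond
the critical value of the other cap. This part contains no parameter of the first
$N_0$ crossings, and the parts for different $i$ are disjoint. We conclude by
Lemma \ref{seifert}.
\qed\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
The bridge number of $K_{p,q}$ is $p$ \cite{Sc}. A nontrivial polynomial knot has
bridge number at most $(\deg x+1)/2$, as one sees by closing it with a distant
arc. So $\deg x\ge2p-1$, and likewise $\deg y\ge2p-1$. By Proposition \ref{upper},
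the first entry of the lexicographic degree is $2p-1$. Propositions \ref{upper}
and \ref{sharp} give the upper bounds.

Now let $\deg x=2p-1$. Then $x$ must have $p-1$ local maxima and $p-1$ local
minima, and we may suppose that its critical values are distinct. The closing arc
adds a highest maximum and a lowest minimum.

The \emph{width} of such a position is obtained by taking one level between each
two consecutive critical values and adding up the numbers of points of the knot on
these levels. Here it is at most $2p^2$, with equality only if all the maxima are
higher than all the minima. By a theorem of Thompson \cite{Th}, if the exterior of
a knot of bridge number $p$ contains no essential meridional planar surface, then
every position of this knot has width at least $2p^2$. The exterior of a torus
knot contains no such surface \cite{Ts}.

Hence Proposition \ref{gen} applies, with $2g=(p-1)(q-1)$. We get
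$$\deg y\ \ge\ \frac{2p-1}{2p-2}\,(q-1)-\frac{2p-1}{4(p-1)^2}
\ \ge\ \frac{2p-1}{2p-2}\,(q-1)-\frac34 .$$
This proves (\ref{bounds}) and completes the proof of (\ref{small}).\qed

\begin{remark}
The integer $b(p,q)$ is not a multiple of $2p-1$, since we may subtract from $y$ a
polynomial in $x$. For $p=2$, the lower bound therefore gives
$b(2,q)\ge(3q-1)/2$. This is the exact value found in \cite{BKP1}.
\end{remark}

\section{Conclusion}
The ratio $b(p,q)/q$ tends to $(2p-1)/(2p-2)$ as $q\to\infty$ when $p=2,3,4$, and
it tends to $1$ when $p$ and $q/p$ both grow. For a fixed $p\ge5$ we have not
determined its limit. We only know that the limit points lie between
$1+1/(2p-2)$ and $1+2/\sqrt p$. The bounded terms in (\ref{small}) also remain to
be found, as does the third entry of the lexicographic degree, which our
construction makes no attempt to minimize.

\end{document}
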